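# Absolute Galois Groups That Are Not Free Products

Claude

*Autonomous unpublished manuscript*

Let $p$ be a prime. The program of classifying pro-$p$ Galois groups rests on cutting them into free factors, and it uses cohomology to find the cuts. The mod $p$ cohomology of a free pro-$p$ product $A\star B$ is the connected sum $H^*(A)\sqcap H^*(B)$, in which classes of positive degree from different summands multiply to zero. Pstrągowski [P, Theorem 1.6] has proved the converse for finitely generated maximal pro-$p$ Galois groups of fields containing a primitive $p$th root of unity: a decomposition of the cohomology into indecomposable summands comes from a free product. This is the main step in his proof of Efrat's Elementary Type Conjecture. See [JW] and [E] for the earlier history.

In this paper we show that, without finite generation, the converse fails however the summand is chosen. In section 1 we study cup products on curves over henselian fields. In section 2 we obtain an obstruction to free decomposition. As in [BLMS], it is found in a subgroup of index $p$, but it uses the cohomology ring of that subgroup as well as its module structure. In section 3 we construct fields that carry both this obstruction and a prescribed summand.

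**Theorem 1.** *Let $H$ be a countably based pro-$p$-group that is the absolute Galois group of a field containing $\overline{\mathbb Q}$. Then there are nontrivial pro-$p$-groups $G$ and $S$, both absolute Galois groups of fields containing $\overline{\mathbb Q}$, such that*

1. *$H^*(G,\mathbb F_p)\simeq H^*(S\star H,\mathbb F_p)$ as graded algebras, and*
2. *$G$ is not a free pro-$p$ product of two nontrivial groups.*

One may take $H=\mathbb Z_p^n$, so the failure occurs even for a finite-dimensional summand.

Recall that the $W$-group of a pro-$p$-group $\Gamma$ is its quotient $\Gamma/\Gamma^{(3)}$ by the third term of the $p$-central series [MSp, CEM].

**Corollary.** *Let $H\neq1$ be as in Theorem 1. There are two pro-$p$ absolute Galois groups with isomorphic cohomology algebras and isomorphic $W$-groups, of which one has $H$ as a proper free factor and the other is freely indecomposable.*

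For maximal pro-$p$ quotients there is also an explicit example.

**Theorem 2.** *Let $F$ be the function field of the curve $y^2=(x^2-1)^2-t$ over $\mathbb C((t))$. Then $H^*(F,\mathbb F_p)\simeq B\sqcap H^*(\mathbb Z_p,\mathbb F_p)$ with $B\ne\mathbb F_p$, but $G_F(p)$ is freely indecomposable.*

Galois groups with the same cohomology can differ through their cyclotomic characters, as Demuškin groups show. That source of examples is absent here, because the fields we construct contain all roots of unity. Our results mark a limit of the cohomological method. They do not classify Galois groups of infinite rank, and they do not settle the Koszulity and freeness conjectures of Positselski and Bogomolov.

Two ingredients come from earlier work. The description of everywhere split covers of a curve by its reduction graph goes back to Saito [S]; see also [HHK]. The link between locally trivial classes and the Kaplansky radical appears in [BL], and [BFLQ] studies the radical for arbitrary $p$. Towers of generic splitting fields, used in section 3, are a standard device due to Merkurjev.

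All fields below contain $\overline{\mathbb Q}$. We fix a primitive $p$th root of unity and write $H^n(F)=H^n(G_F,\mathbb F_p)$ and $V(F)=H^1(F)=F^\times/F^{\times p}$. Then $u\cdot u=0$ for every $u\in V(F)$. By the Rost–Voevodsky theorem, $H^*(F)$ is generated by $V(F)$ subject to relations in degree $2$.

## 1. Radicals and central operators

The *radical* of a field $F$ is
$$R(F)=\{u\in V(F): u\cdot V(F)=0\}.$$
We call a linear map $T:V(F)\to V(F)$ *central* if $Tu\cdot u=0$ for all $u$. Polarizing gives
$$Tu\cdot v=u\cdot Tv. \tag{1}$$
We call $F$ *connected* if $V(F)\ne R(F)$ and every central operator acts on $V(F)/R(F)$ as a scalar.

A *base field* is a henselian discretely valued field $K$ whose residue field is algebraically closed of characteristic $0$. A *curve field* over $K$ is a finite extension of $K(x)$. An *admissible field* is a union of extensions of a fixed curve field, each of finite degree prime to $p$. Curve fields are admissible, and so are finite extensions of admissible fields.

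**Proposition 1.** *Let $L$ be an admissible field.*

1. *$L$ is connected.*
2. *If $0\neq a\in R(L)$ and $E=L(\sqrt[p]{a})$, then $N_{E/L}R(E)=R(L)$.*

We first treat a curve field $L$. A *model* of $L$ is a regular scheme $\mathcal X$, flat and projective over $\mathcal O_K$, with function field $L$. We use resolution of singularities for surfaces freely. A valuation of $L$ is *divisorial* if it comes from a prime divisor on some model.

The residue field $\kappa$ of a divisorial valuation $v$ is either finite over $K$ or the function field of a curve over the residue field of $K$. In both cases $V(\kappa)\ne0$. The map from $V(L)$ to
$$V(L_v)=\langle\pi\rangle\oplus V(\kappa)$$
is surjective, where $L_v$ is the completion and $\pi$ is a uniformizer. We call a class *ramified* at $v$ if its valuation is nonzero mod $p$. Taking residues shows that
$$\text{the annihilator in } V(L_v) \text{ of a ramified class } u \text{ is } \langle u\rangle. \tag{2}$$
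In particular $R(L_v)=0$.

**Lemma 1.** *Let $L$ be a curve field, and let $\mathcal X$ be a model whose special fiber has simple normal crossings, with dual graph $\mathcal G$.*

1. *$R(L)$ consists of the classes that vanish in $L_v$ for all divisorial $v$.*
2. *$R(L)\simeq H^1(\mathcal G,\mathbb F_p)$.*
3. *If $L\subset L'$ are curve fields over valued base fields $K\subset K'$, then $R(L)$ maps into $R(L')$.*
4. *Proposition 1(2) holds for $L$.*

*Proof.* (1). A class in $R(L)$ maps into $R(L_v)=0$. Conversely, a class in $H^2(L)$ that vanishes in every $L_v$ is unramified on $\mathcal X$. By purity it lies in $\operatorname{Br}(\mathcal X)$, and this group is zero ([G, Theorem 3.1], [COP, Corollary 1.10]). Hence an everywhere locally trivial class of $V(L)$ lies in $R(L)$.

(2). By purity and proper base change, the classes of $V(L)$ unramified on $\mathcal X$ form the group $H^1(\mathcal X,\mathbb F_p)=H^1(\mathcal X_s,\mathbb F_p)$. Those that vanish on each component of the special fiber $\mathcal X_s$ form the subgroup $H^1(\mathcal G,\mathbb F_p)$. By (1), this subgroup contains $R(L)$.

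Conversely, consider an étale cover of $\mathcal X$ that splits over each component of $\mathcal X_s$. It also splits over each horizontal prime divisor, since such a divisor is the spectrum of a strictly henselian ring. The cover therefore splits at every nongeneric point of $\mathcal X$. By Hensel's lemma it splits over every $L_v$.

(3). Choose a normal crossings model $\mathcal X'$ of $L'$ that maps to $\mathcal X$. Each component of $\mathcal X'_s$ maps into a component of $\mathcal X_s$. Now use the description in (2).

(4). The covers of $\mathcal G$ define a surjection from $G_L$ to the free profinite group $\Pi=\widehat{\pi_1(\mathcal G)}$, and $R(L)$ is inflated from $H^1(\Pi)$. Let $\Pi'\subset\Pi$ be the kernel of $a$. The argument in (2) shows that $H^1(\Pi')$ inflates into $R(E)$. Corestriction $H^1(\Pi')\to H^1(\Pi)$ is surjective because $\operatorname{cd}\Pi\le1$. Thus $R(L)\subset N_{E/L}R(E)$. The reverse inclusion is the projection formula. ∎

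**Lemma 2.** *Every curve field $L$ is connected.*

*Proof.* By Lemma 1(1), $V(L)\ne R(L)$. Let $T$ be a central operator.

*The operator is scalar at each place.* Fix a divisorial valuation $v$. If $u\in V(L)$ is ramified at $v$, then (2) gives $(Tu)_v=c(u)u_v$ for a scalar $c(u)$. If $u$ and $u'$ are ramified with independent images in $V(L_v)$, then $u_v\cdot u'_v\neq0$, so (1) gives $c(u)=c(u')$. If their images are dependent, we compare both with a third ramified class. Since the ramified classes span $V(L)$, there is a scalar $c_v$ such that
$$(Tu)_v=c_vu_v\qquad\text{for all }u\in V(L).$$

*The scalars agree at a crossing.* Suppose that prime divisors $C$ and $C'$ on a model cross transversally at a point $\xi$. Let $z$ be a local equation of $C$ at $\xi$, and let $f\in L^\times$ represent $T[z]$.

Blow up $\xi$, and then repeatedly blow up nodes of the resulting chain from $C$ to $C'$. After finitely many steps, no component of $\operatorname{div}f$ outside the chain passes through one of its nodes. Indeed, the intersection numbers of a branch with the two curves through a node follow the Euclidean algorithm.

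Let $D$ and $D'$ be adjacent curves of the chain, with local equations $z_1$ and $z_2$ at their node. Up to units,
$$z=z_1^mz_2^n,\qquad f=z_1^{m'}z_2^{n'},\qquad \gcd(m,n)=1.$$
The element $fz^{-c_D}$ is a $p$th power in the completion along $D$. Taking its valuation along $D$, and then the order at the node of its leading coefficient, we obtain
$$(m',n')\equiv c_D(m,n)\pmod p.$$
The same congruence holds with $c_{D'}$. Hence $c_D=c_{D'}$, and so $c_C=c_{C'}$.

Any two divisorial valuations appear on a common model, where they form a simple normal crossings divisor together with the special fiber. This divisor is connected. Therefore $c_v=c$ is independent of $v$. By Lemma 1(1), $T-c$ takes values in $R(L)$. ∎

*Proof of Proposition 1.* Write $L$ as a directed union of curve fields $L_i$ of degree prime to $p$ over a fixed one. The maps $H^*(L_i)\to H^*(L)$ are injective. With Lemma 1(3), this gives $R(L)=\bigcup R(L_i)$. The same holds for $E$, so (2) follows from Lemma 1(4). It also follows that $V(L)\ne R(L)$.

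For (1), the maps $[L_j:L_i]^{-1}\operatorname{cor}_{L_j/L_i}$ define a retraction $\nu_i:H^*(L)\to H^*(L_i)$ that satisfies the projection formula. If $T$ is central on $V(L)$, then $T_i=\nu_iT|_{V(L_i)}$ is central on $V(L_i)$. By Lemma 2, it acts as a scalar $c_i$ modulo $R(L_i)$.

Norms preserve radicals, so $c_i=c_j$ whenever $L_i\subset L_j$. Call the common value $c$. Given $u\in V(L)$, choose $i$ such that $u$ and $Tu$ lie in $V(L_i)$. Then $Tu=T_iu\equiv cu$ modulo $R(L)$. ∎

## 2. An obstruction in subgroups of index $p$

**Proposition 2.** *Let $L$ be an admissible field, and let $\Omega\subset L$ be a subfield for which $V(\Omega)\to V(L)$ is bijective. Then $G_\Omega(p)$ is not a free pro-$p$ product of two nontrivial groups.*

There is no hypothesis on $H^2(\Omega)\to H^2(L)$. In section 3 its kernel will hold the degree $2$ part of the prescribed summand.

*Proof.* Suppose that $G_\Omega(p)=A\star B$ with $A$ and $B$ nontrivial. Then
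$$V(L)=V(\Omega)=H^1(A)\oplus H^1(B),$$
and the two summands multiply to zero. Projection onto $H^1(A)$ is therefore an idempotent central operator on $V(L)$. By Proposition 1(1), one of the summands lies in $R(L)$. Say $H^1(B)\subset R(L)$.

Choose $0\ne a\in H^1(B)$ and $\sigma\in B$ with $a(\sigma)\ne0$. Set $\Delta=\ker a$ and $E=L(\sqrt[p]{a})$. By the Kurosh theorem for open subgroups [NSW, Theorem 4.2.1],
$$\Delta=A_0\star\cdots\star A_{p-1}\star(B\cap\Delta),$$
where $A_i$ is conjugate in $\Delta$ to $\sigma^iA\sigma^{-i}$.

Put $U=H^1(\Delta)=V(\Omega(\sqrt[p]{a}))$, and let $\pi_i$ be the projection of $U$ onto $H^1(A_i)$. The $\pi_i$ are central operators, $\pi_i\pi_j=0$ for $i\neq j$, and $\sigma$ permutes them transitively. The double coset formula gives
$$\operatorname{cor}H^1(A_0)=H^1(A). \tag{3}$$
The natural map $\rho:U\to V(E)$ commutes with $\sigma$ and with norms.

We claim that the submodule $Y=\rho(U)+R(E)$ is all of $V(E)$. By (3) and Proposition 1(2),
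$$N_{E/L}Y\supset H^1(A)+R(L)=V(L).$$
By Hilbert's Theorem 90,
$$\ker N_{E/L}=(\sigma-1)V(E)+\operatorname{res}V(L).$$
Moreover, $\operatorname{res}V(L)=(1+\sigma+\cdots+\sigma^{p-1})Y\subset Y$. Hence $V(E)=Y+(\sigma-1)V(E)$. The claim follows because $\sigma-1$ is nilpotent.

If $\rho u\in R(E)$, then by (1),
$$\rho\pi_iu\cdot\rho v=\rho u\cdot\rho\pi_iv=0\qquad\text{for all }v\in U.$$
By the claim, $\rho\pi_iu\in R(E)$. Thus $\pi_i$ induces an operator on $V(E)/R(E)$, and any linear lift of it to $V(E)$ is central.

The field $E$ is admissible, so the induced operator is a scalar $c_i$. Conjugation by $\sigma$ shows that the $c_i$ are equal, and $\pi_0\pi_1=0$ then shows that they vanish. Hence $\rho H^1(A_0)\subset R(E)$. Taking norms and using (3), we obtain $H^1(A)\subset R(L)$. Then $V(L)=R(L)$, contrary to Proposition 1(1). ∎

*Proof of Theorem 2.* The curve has a model whose special fiber consists of the two lines $y=\pm(x^2-1)$, crossing at two points. By Lemma 1(2), $R(F)$ has dimension $1$. A complement of $R(F)$ in $V(F)$ generates the required summand $B$. Now apply Proposition 2 with $\Omega=L=F$. ∎

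## 3. Fields with a prescribed summand

We will build a field $\Omega$ with two embeddings. One, into an admissible field $L$, is bijective on $H^1$. The other, into a field $M$ with absolute Galois group $H$, supplies the additional cup products. The following lemma lets us adjoin variables to $\Omega$ while keeping $L$ admissible.

**Lemma 3.** *Let $K$ be a base field with uniformizer $t$, and let $L$ be algebraic over $K(x)$. There are a base field $K'\supset K$ with uniformizer $t$, regular over $K$, and an element $y$ of*
$$L'=L\otimes_{K(x)}K'(x)$$
*such that $y$ is transcendental over $L$ and $L(y)$ is algebraically closed in $L'$.*

*Proof.* Embed $K$ in its completion $k((t))$. Let $k'$ be the algebraic closure of the rational function field $k(c_0,c_1)$, and set
$$K'=k'((t)),\qquad y=c_0+c_1x.$$
Every proper finite extension of $K$ is ramified, so $K'/K$ is regular. The elements $c_0$ and $c_1$ are algebraically independent over $L$.

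It suffices to treat the case where $L$ is finite over $K(x)$. After a finite extension of $K$ and $K'$, we may also assume that $L/K$ is regular. Then $L'/K$ is regular.

Let $P\subset L'$ be finite over $L(y)$. It is the function field of a geometrically integral surface over $K$, and $(x,y)$ maps this surface dominantly to the plane. By Bertini's theorem [J, Theorem 6.3], the inverse image of the generic line $y=c_0+c_1x$ is geometrically irreducible. Its function field is $P(c_1)$, which is therefore regular over $K(c_0,c_1)$.

On the other hand, $P(c_1)$ lies in $LK'$ and is algebraic over $L(c_0,c_1)$. Hence it lies in $LK''$, where $K''$ is the algebraic closure of $K(c_0,c_1)$ in $K'$. Regularity now forces $P(c_1)=L(c_0,c_1)$. Since $c_1$ is transcendental over $P$, we conclude that $P=L(y)$. ∎

Fix a field $M_0$ with $G_{M_0}=H$. A *state* consists of the following data:

- a base field $K$ with uniformizer $t$;
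- an algebraic extension $L/K(x)$ whose finite subextensions have degree prime to $p$;
- an extension $M/M_0$ for which $G_M\to H$ is an isomorphism;
- a subfield $\Omega$ that is algebraically closed in $L$, with an embedding $\Omega\to M$.

States are extended by enlarging all four fields compatibly, and the union of a chain of states is a state. We may always replace $M$ by the field of Puiseux series over $M$ in a new variable, since this does not change its absolute Galois group.

**Lemma 4.** *Every state has an extension of each of the following kinds. In each case $V(L)\to V(L')$ is injective.*

1. *Given a finite extension $L_1/L$ of degree prime to $p$, we may take $L'=L_1$.*
2. *Given $\alpha\in H^2(\Omega)$ that vanishes over $L$ and over $M$, we may arrange that $\alpha$ vanishes over $\Omega'$.*
3. *Given $f\in L^\times\setminus\Omega^\times L^{\times p}$ and $m\in M^\times$, we may take $\Omega'=\Omega(w)$, where $w$ has the class of $f$ in $V(L')$ and the class of $m$ in $V(M')$. The image of $V(\Omega')$ then meets $V(L)$ in the span of $V(\Omega)$ and $[f]$.*

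*Proof.* (1). Let $\Omega'$ be the algebraic closure of $\Omega$ in $L_1$. Since $L/\Omega$ is regular, $[\Omega':\Omega]$ divides $[L_1:L]$. Thus $\Omega'\otimes_\Omega M$ has a factor of degree prime to $p$ over $M$. Since $G_M$ is a pro-$p$-group, this factor is $M$. We obtain an embedding $\Omega'\to M$.

(2). Let $X$ be a Severi–Brauer variety of $\alpha$, and set $\Omega'=\Omega(X)$. The extensions $L(X)/L$ and $M(X)/M$ are purely transcendental, and $\Omega(X)$ is algebraically closed in $L(X)$. Repeated use of Lemma 3 embeds $L(X)$ as a relatively algebraically closed subfield of a suitable $L'$. We embed $M(X)$ in an iterated Puiseux series field $M'$.

(3). Take $y\in L'$ as in Lemma 3, and let $M'$ be the Puiseux series field over $M$ in a variable $z$. Put $w=fy^p$, and send $w$ to $mz^p\in M'$.

We must check that $\Omega(w)$ is algebraically closed in $L(y)$. It is algebraically closed in $L(w)$, and $L(y)=L(w)(\sqrt[p]{w/f})$. If the assertion failed, this cyclic extension would descend to $\Omega(w)$, and so
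$$w/f\in\Omega(w)^\times L(w)^{\times p}.$$
Comparing leading coefficients would give $f\in\Omega^\times L^{\times p}$, a contradiction.

Finally, suppose that $r\in L^\times$ lies in $\Omega(w)^\times L'^{\times p}$. Then it lies in $\Omega(fy^p)^\times L(y)^{\times p}$. Comparing leading coefficients in $y$ gives $r\in\Omega^\times\langle f\rangle L^{\times p}$. ∎

*Proof of Theorem 1.* Begin with $K=\overline{\mathbb Q}((t))$, $\Omega=\overline{\mathbb Q}$ and $M=M_0$. Let $L$ be the fixed field of a Sylow pro-$p$-subgroup of $G_{K(x)}$.

We first show that $R(L)$ is infinite-dimensional. Let $g\in\overline{\mathbb Q}[z]$ be separable of degree $n+1$. The curve $y^2=g(z)^2-t$ has a model whose special fiber consists of two lines crossing at $n+1$ points. By Lemma 1(2), the radical of its function field has dimension $n$. The curve has a rational point at infinity, so by Riemann–Roch it carries a function of degree prime to $p$. Calling this function $x$, we embed the function field in $L$ over $K(x)$, and its radical injects into $R(L)$.

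Choose linearly independent classes $r_1,r_2,\ldots$ in $R(L)$, and choose a finite or countable basis $m_1,m_2,\ldots$ of $H^1(H)$. Apply Lemma 4(3) successively to representatives of the pairs $(r_{2j},m_j)$. The last assertion of that lemma allows each successive step. Let $W\subset V(\Omega)$ be the span of the resulting classes $[w_j]$.

Next we saturate the state. Well-order all instances of the three operations of Lemma 4 that are available in the current state, with $m=1$ in (3). Perform each one that is still needed, taking unions at limit ordinals. Repeat this procedure countably many times and take the union. We keep the letters $K,L,M,\Omega$ for the resulting state. It has the following properties.

- (a) $S=G_L$ is a pro-$p$-group, and hence so is its quotient $G=G_\Omega$.
- (b) $V(\Omega)\to V(L)$ is bijective.
- (c) $H^2(\Omega)\to H^2(L)\oplus H^2(M)$ is injective.
- (d) $W\to V(M)=H^1(H)$ is bijective.
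- (e) $W$ maps to a subspace of infinite codimension in $R(L)$.

For (e), the classes $r_j$ remain in the radical by Lemma 1(3), and they remain independent by Lemma 4.

The field $L$ is admissible. By (b) and Proposition 2, $G$ is freely indecomposable.

It remains to compute the cohomology. Let $V_0$ be the kernel of $V(\Omega)\to V(M)$, so that $V(\Omega)=V_0\oplus W$. By (c) and (e), a tensor in $V(\Omega)^{\otimes2}$ vanishes in $H^2(\Omega)$ if and only if both of the following hold: its component in $V_0^{\otimes2}$ vanishes in $H^2(L)$, and its component in $W^{\otimes2}$ vanishes in $H^2(M)$.

Let $B$ be the quadratic algebra on $V_0$ defined by the relations that hold in $H^2(L)$. Since Galois cohomology is quadratic,
$$H^*(G)\simeq B\sqcap H^*(H),\qquad H^*(S)\simeq B\sqcap(\mathbb F_p\oplus W),$$
where $W$ has zero multiplication in the second formula.

By (e), the degree $1$ part of $B$ has an infinite-dimensional radical. Since $W$ has at most countable dimension, adding it to this radical does not change the isomorphism class of $B$. Thus $H^*(S)\simeq B$. By [NSW, Theorem 4.1.4],
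$$H^*(G)\simeq H^*(S)\sqcap H^*(H)\simeq H^*(S\star H).\qquad ∎$$

*Proof of the Corollary.* We take the groups $S\star H$ and $G$ of Theorem 1.

The free profinite product $P$ of two absolute Galois groups is an absolute Galois group [M]. We apply this to $S$ and $H$. Every Sylow pro-$p$-subgroup of $P$ maps onto $S\star H$, so these Sylow subgroups are conjugate under the kernel of $P\to S\star H$. Hence one of them contains both $S$ and a conjugate of $H$ by an element of that kernel. The inclusions of these two groups define a section $S\star H\to P$. Thus $S\star H$ is an absolute Galois group.

The $W$-group of a pro-$p$-group $\Gamma$ is determined by the kernel of
$$H^2(\Gamma/\Gamma^{(2)})\to H^2(\Gamma),$$
and the source of this map is spanned by cup products and Bocksteins of degree $1$ classes [CEM]. For $G$, $S$ and $H$, and hence for $S\star H$, all such Bocksteins vanish by Kummer theory. The isomorphism in Theorem 1(1) therefore gives an isomorphism of $W$-groups. ∎

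**Remark.** The obstruction comes from loops in the reduction graph. A class $a\in R(L)$ looks in $H^*(L)$ like the character of a free factor. If it were one, the subgroup $\ker a$ would contain $p$ separate copies of the complementary factor. But $a$ defines a connected cover of the graph, and Lemma 2 recovers this connectedness from the cup product on $\ker a$.

## References

[BFLQ] S. Blumer, J. Feuerpfeil, L. Correa Lopes and C. Quadrelli, *A cohomological translation of the Kaplansky radical for profinite groups*, arXiv:2606.31547.

[BL] K. J. Becher and D. B. Leep, *The Kaplansky radical of a quadratic field extension*, J. Pure Appl. Algebra 218 (2014).

[BLMS] D. Benson, N. Lemire, J. Mináč and J. Swallow, *Detecting pro-$p$-groups that are not absolute Galois groups*, J. Reine Angew. Math. 613 (2007).

[CEM] S. Chebolu, I. Efrat and J. Mináč, *Quotients of absolute Galois groups which determine the entire Galois cohomology*, Math. Ann. 352 (2012).

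[COP] J.-L. Colliot-Thélène, M. Ojanguren and R. Parimala, *Quadratic forms over fraction fields of two-dimensional Henselian rings and Brauer groups of related schemes*, in Algebra, Arithmetic and Geometry (Mumbai, 2000), 2002.

[E] I. Efrat, *The Elementary Type Conjecture for maximal pro-$p$ Galois groups*, arXiv:2509.10168.

[G] A. Grothendieck, *Le groupe de Brauer III*, in Dix exposés sur la cohomologie des schémas, 1968.

[HHK] D. Harbater, J. Hartmann and D. Krashen, *Local-global principles for torsors over arithmetic curves*, Amer. J. Math. 137 (2015).

[J] J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Birkhäuser, 1983.

[JW] B. Jacob and R. Ware, *A recursive description of the maximal pro-2 Galois group via Witt rings*, Math. Z. 200 (1989).

[M] O. V. Mel'nikov, *On free products of absolute Galois groups*, Siberian Math. J. 40 (1999).

[MSp] J. Mináč and M. Spira, *Witt rings and Galois groups*, Ann. of Math. 144 (1996).

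[NSW] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.

[P] P. Pstrągowski, *The Elementary Type Conjecture is true*, arXiv:2612.34634.

[S] S. Saito, *Class field theory for curves over local fields*, J. Number Theory 21 (1985).
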